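\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cq}{/\!/}

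\title{Stable limits of hyperplane arrangements in coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hacking showed that Kapranov's Chow quotient parametrises the stable pairs which arise as limits of hyperplane arrangements. We give a short direct proof. The limit of a one-parameter family of arrangements is described by explicit toric charts, and it is the quotient of a dense open subset of the limit cycle by the stabiliser of a vector. The proof needs no matroid subdivisions, stable toric varieties or log structures, and it does not use Kapranov's comparison theorems for Chow quotients.
\end{abstract}

\section{Introduction}

Let $H_{k,n}$ be the moduli space of ordered $n$-tuples $M_1,\ldots,M_n$ of hyperplanes in general position in complex projective space $\bP^{k-1}$. There are two natural ways to compactify it. Kapranov \cite{K} replaces an arrangement by the closure of its $\SL(k)$-orbit and takes limits of cycles. This gives the Chow quotient $C_{k,n}=({\bP^{k-1}}^{\vee})^n\cq\SL(k)$. In birational geometry one instead takes limits of the pairs $(\bP^{k-1},M_1+\cdots+M_n)$, and obtains \emph{stable pairs}. For $k=2$ both methods give the space of stable $n$-pointed rational curves. Hacking \cite{H} proved that they agree in general.

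\begin{thm}
The Chow quotient $C_{k,n}$ carries a flat family of stable pairs extending the family of arrangements over $H_{k,n}$. Distinct fibres are not isomorphic, and every stable pair of type $(k,n)$ is isomorphic to a fibre.
\end{thm}

In \cite{H} the last assertion is conditional on the minimal model program, which is used to obtain inversion of adjunction. We use inversion of adjunction at the same step. It is now a theorem of Kawakita \cite{Kw}, so the condition can be dropped.

The proof in \cite{H} first replaces $C_{k,n}$ by the Chow quotient of the Grassmannian $G(k,n)$ by its torus, and then by the Hilbert quotient (\cite{K}, Theorems~2.2.4 and~1.5.2). Limits of torus orbit closures are described by matroid subdivisions of the hypersimplex, using secondary polytopes and the work of Lafforgue \cite{L}. The stable pairs are transversal slices of these limits. Hacking, Keel and Tevelev \cite{HKT} streamlined the construction by means of the toric Hilbert scheme, stable toric varieties, and White's normality theorem for matroid polytopes; see also \cite{A}. Their argument still passes through the torus orbit closures, and needs Kapranov's two theorems to return to $C_{k,n}$.

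We work only with the pairs and the $\SL(k)$-orbits named in the theorem. There are three steps.
\begin{enumerate}
\item Embed a one-parameter family of arrangements in $G(k,n)$ by Kapranov's map, and take the closure. If $\ell_i$ is an equation of $M_i$ and $t$ is the parameter, the closure is covered by charts generated by monomials $t^c\ell_i/\ell_{i'}$. An elementary lemma on such monomials shows that the special fibre $(X,D)$ is a stable pair (Section~\ref{arcs}).
\item There is a fixed smooth map $\pi$ from an open subset of $({\bP^{k-1}}^{\vee})^n$ onto a subvariety of $G(k,n)$ such that the limit cycle is the closure of $\pi^{-1}X$. This gives the family over $C_{k,n}$ (Sections~\ref{cycles} and~\ref{family}).
\item The embedding of $X$ is determined by residues. The only vanishing this requires follows from the fact that the one-parameter family has rational singularities and is birationally trivial (Section~\ref{forms}).
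\end{enumerate}
Apart from inversion of adjunction, we assume only textbook material: basic toric geometry, Chow forms, Hilbert schemes, resolution of singularities and Serre duality.

Here is an example of the first step, with $k=3$ and $n=5$. Let $\ell_1,\ell_2,\ell_3$ be coordinates, $\ell_4=\ell_1+\ell_2+\ell_3$ and $\ell_5=\ell_1+t\ell_2+t^2\ell_3$. A chart is obtained by choosing one term of each of $\ell_4$ and $\ell_5$ and dividing the other terms by it. One choice gives
$$a=\ell_1/\ell_3,\quad b=\ell_2/\ell_3,\quad c=t\ell_2/\ell_1,\quad d=t^2\ell_3/\ell_1,$$
with relations $ad=t^2$, $ac=tb$, $bd=tc$. The fibre $t=0$ is a chain of three planes through the origin, and $D_2=(b=c=0)$ consists of a line on each outer plane. This is the triple point of the three-component surface described in the introduction of \cite{H}.

\medskip
\noindent\emph{Sources of the ideas:} The embedding of Section~\ref{embedding} is Kapranov's (\cite{K}, Chapter~3). Keel and Tevelev \cite{KT} described one-parameter limits using Mustafin's degenerations of projective space. Our charts are open subsets of the Mustafin varieties attached to lattices in one apartment, whose toric structure is studied in \cite{CHSW}, Section~4. The map $\pi$ is a variant of the Gel'fand--MacPherson correspondence, and our use of $\Hom(V,L)$ in Proposition~\ref{cycle} is close to \cite{T}, Section~6. For $k=2$, Giansiracusa and Gillam \cite{GG} also work directly with the $\SL(2)$-orbits. Lemma~\ref{monoid} is a form of the total unimodularity of directed graphs, and Lemma~\ref{chow} is classical (see \cite{C}). The use of residues and of restriction to a hyperplane in Section~\ref{forms}, and the separatedness argument in Section~\ref{proof}, follow \cite{H}.

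\section{Statement of the Main Theorem}

We work with schemes of finite type over $\bC$, and fix $n>k\ge2$. (For $k=1$ all the spaces involved are points.) Put $V=\bC^k$ and $\PP=({\bP^{k-1}}^{\vee})^n$.

\begin{defn}
A \emph{hyperplane arrangement} is a point $[\ell]\in\PP$. Here $\ell=(\ell_1,\ldots,\ell_n)\colon V\to\bC^n$ is a linear map with each $\ell_i\ne0$, and the hyperplanes are $M_i=(\ell_i=0)$. The arrangement is in \emph{general position} if any $k$ of the $\ell_i$ are independent. Let $U\subset\PP$ be the set of such arrangements, and $H_{k,n}=U/\SL(k)$.
\end{defn}

Note that $\SL(k)$ and $\GL(k)$ have the same orbits on $\PP$. Taking orbit closures embeds $H_{k,n}$ in the Chow variety of $(k^2-1)$-cycles on $\PP$, which we form using the Segre embedding.

\begin{defn}
The \emph{Chow quotient} $C_{k,n}$ is the closure of $H_{k,n}$ in the Chow variety, with its reduced structure. We write $Z_c$ for the cycle corresponding to $c\in C_{k,n}$.
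\end{defn}

The next two definitions are those of \cite{H}.

\begin{defn}
Let $D$ be an effective Weil divisor on a reduced scheme $X$. We call $(X,D)$ \emph{semi log canonical} (slc) if $X$ is Cohen--Macaulay with normal crossings in codimension $1$, the divisor $K_X+D$ is $\bQ$-Cartier, and $(X^\nu,\Delta^\nu+D^\nu)$ is log canonical. Here $X^\nu$ is the normalisation, and $\Delta^\nu$, $D^\nu$ are the preimages of the double locus and of $D$.
\end{defn}

\begin{defn}
A \emph{stable pair} of type $(k,n)$ is a proper slc pair $(X,D=D_1+\cdots+D_n)$ of dimension $k-1$, with $K_X+D$ ample, which has a \emph{smoothing}. This means a proper flat family of pairs $(\cX,\cD=\cD_1+\cdots+\cD_n)$ over the germ $0\in T$ of a smooth curve, with special fibre $(X,D)$, with general fibre a hyperplane arrangement, and with $K_{\cX}+\cD$ $\bQ$-Cartier. Isomorphisms of stable pairs preserve the labels of the $D_i$.
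\end{defn}

\begin{thm}[Main Theorem]\label{main}
There are a projective scheme $\cX^u$ over $C_{k,n}$ and closed subschemes $\cD^u_1,\ldots,\cD^u_n\subset\cX^u$, all flat over $C_{k,n}$, with the following properties.
\begin{enumerate}
\item Each fibre is a stable pair of type $(k,n)$. Over a point of $H_{k,n}$ it is the arrangement represented by that point.
\item Fibres over distinct points are not isomorphic.
\item Every stable pair of type $(k,n)$ is isomorphic to a fibre.
\end{enumerate}
\end{thm}

\section{Construction of the family of stable pairs}

We embed each arrangement in a fixed Grassmannian, compute the limits of the images along curves, and compare them with the limits of the orbit closures.

\subsection{Kapranov's embedding}\label{embedding}

Let $e_1,\ldots,e_n$ be the standard basis of $\bC^n$ and $e=\sum e_i$. Put
$$G_e=\{L\in G(k,n)\mid e\in L\},\qquad G_{e,i}=\{L\in G_e\mid e_i\in L\}.$$
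The letter $I$ always denotes a $k$-element subset of $\{1,\ldots,n\}$. Let $p_I$ be the corresponding Pl\"ucker coordinate, a section of $\cO(1)$, and let $W_I=(p_I\neq0)\subset G_e$. A point of $W_I$ is a graph $w_j=\sum_{i\in I}x_{ij}w_i$, $j\notin I$. Thus $W_I$ is the affine space of matrices $(x_{ij})_{i\in I,\,j\notin I}$ whose columns have sum $1$. If $i\notin I$, then $G_{e,i}$ is disjoint from $W_I$. If $i\in I$, it is defined in $W_I$ by the vanishing of row $i$.

Let $[\ell]\in U$. For $v\in\bP^{k-1}\setminus\bigcup M_i$, define
$$\gamma_\ell(v)=\left\{\left(\frac{\ell_1(w)}{\ell_1(v)},\ldots,\frac{\ell_n(w)}{\ell_n(v)}\right)\ \middle|\ w\in V\right\}\in G_e.$$
Given $I$, write $\ell_j=\sum_{i\in I}a_{ij}\ell_i$ for $j\notin I$. All the $a_{ij}$ are nonzero, by general position. In Pl\"ucker coordinates, and in the chart $W_I$, the map $\gamma_\ell$ is
\begin{equation}\label{gamma}
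p_I=\frac{\det(\ell_i)_{i\in I}}{\prod_{i\in I}\ell_i},\qquad\qquad x_{ij}=\frac{a_{ij}\ell_i}{\ell_j}.
\end{equation}
After multiplication by $\ell_1\cdots\ell_n$ the $p_I$ have no common zero. So $\gamma_\ell$ extends to $\bP^{k-1}$, with $\gamma_\ell^*\cO(1)=\cO(n-k)$ and $\gamma_\ell^{-1}W_I=\bP^{k-1}\setminus\bigcup_{j\notin I}M_j$. The coordinate ring of this open set is generated by the $x_{ij}$. Hence $\gamma_\ell$ is a closed embedding, and $\gamma_\ell^{-1}G_{e,i}=M_i$ as schemes. The same holds for families of arrangements in general position.

For $I=\{i_1<\cdots<i_k\}$, put
$$\theta_I=d\log(\ell_{i_2}/\ell_{i_1})\wedge\cdots\wedge d\log(\ell_{i_k}/\ell_{i_1}).$$
This is the product of the expression for $p_I$ in (\ref{gamma}) with the form $\sum_a(-1)^{a-1}v_a\,dv_1\wedge\cdots\widehat{dv_a}\cdots\wedge dv_k$. Therefore
\begin{equation}\label{ratio}
\theta_I/\theta_{I'}=p_I/p_{I'}.
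\end{equation}

\subsection{The limit of a one-parameter family}\label{arcs}

An \emph{arc} is a smooth affine curve $T=\Spec R$ with a point $0$ and a morphism $T^\times=T\setminus\{0\}\to U$. We shrink $T$ around $0$ whenever convenient. So we may assume that $0$ is the only zero of an \'etale function $t\colon T\to\bA^1$, and that the arc is given by forms $\ell_i$ with coefficients in $R[t^{-1}]$. Each $a_{ij}$ is then a power of $t$ times a unit of $R$.

\begin{defn}
Given an arc, let $\cX\subset G_e\times T$ be the closure of $\bP^{k-1}\times T^\times$, embedded by $\gamma_\ell$. Let $\cD_i$ be the scheme $\cX\cap(G_{e,i}\times T)$. Write $X$ and $D_i$ for the fibres over $0$, and put $\cD=\sum\cD_i$, $D=\sum D_i$. We call $(X,D)$ the \emph{limit} of the arc.
\end{defn}

The coordinate ring of $\cX\cap(W_I\times T)$ is the subring $R[x_{ij}]$ of the function field, with $x_{ij}$ as in (\ref{gamma}). Every column of $(x_{ij})$ has sum $1$, so at each point it has a nonzero entry. Hence $\cX$ is covered by the open sets
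$$\cX_{I,\sigma}=\big(p_I\ne0,\ x_{\sigma(j)j}\neq0\mbox{ for all }j\notin I\big),$$
where $\sigma$ runs over the maps from the complement of $I$ to $I$. Put
\begin{equation}\label{chart}
y_{ij}=\frac{x_{ij}}{x_{\sigma(j)j}}=\frac{a_{ij}}{a_{\sigma(j)j}}\cdot\frac{\ell_i}{\ell_{\sigma(j)}},\qquad A=R[\,y_{ij}\mid i\in I,\ j\notin I\,].
\end{equation}
Since $\sum_iy_{ij}=1/x_{\sigma(j)j}$, the chart $\cX_{I,\sigma}$ is the open subset of $\Spec A$ where these sums are nonzero. Up to a unit of $R$, each $y_{ij}$ is a monomial $t^c\ell_i/\ell_{i'}$ in $t$ and the homogeneous coordinates $\ell_i$, $i\in I$.

\begin{lem}\label{monoid}
Let $S\subset\bZ^I\oplus\bZ$ be a monoid generated by $\tau=(0,1)$ and finitely many vectors $(e_i-e_{i'},c)$. Let $t\in\bC[S]$ be the monomial with exponent $\tau$, and assume that $t$ is not a unit. Then $\bC[S]$ is normal and $\bC[S]/(t)$ is reduced.
\end{lem}

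\begin{proof}
Let $\Sigma$ be the real cone spanned by $S$. We claim that
\begin{equation}\label{floor}
m\in\bZ^I,\ h\in\bR,\ (m,h)\in\Sigma\quad\Longrightarrow\quad(m,\lfloor h\rfloor)\in S.
\end{equation}
As $t$ is not a unit, $-\tau\notin\Sigma$. So there is a least $h_0$ with $(m,h_0)\in\Sigma$. By Carath\'eodory's theorem, $(m,h_0)$ is a combination of linearly independent generators with positive coefficients. Their span does not contain $\tau$, for otherwise we could decrease $h_0$. Their projections $e_i-e_{i'}$ are therefore independent, so they are the edges of a forest on $I$. The coefficient of the edge at a leaf $i$ is $\pm m_i$. Removing leaves one at a time, we see that all the coefficients are integers. Hence $(m,h_0)\in S$, and (\ref{floor}) follows.

Taking $h\in\bZ$ in (\ref{floor}) shows that $S$ is saturated, so $\bC[S]$ is normal. The radical of $(t)$ is spanned by monomials. If $(m,h)\in S$ and $r(m,h)-\tau\in S$ for some $r\ge1$, then $(m,h-1/r)\in\Sigma$, and so $(m,h)-\tau\in S$ by (\ref{floor}). Thus $(t)$ is radical.
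\end{proof}

We use the following facts about a normal toric variety $Y$ with boundary $B$ (\cite{CLS}, Sections~3.2, 8.2, 9.2 and~11.4). The variety $Y$ is Cohen--Macaulay and has rational singularities. The invariant volume form of the torus freely generates $\omega_Y(B)$, and $(Y,B)$ is log canonical. Each component of $B$ is again a normal toric variety.

\begin{prop}\label{total}
For every arc the following hold.
\begin{enumerate}
\item Each $\cD_i$ is flat over $T$. So it is the closure of the family of hyperplanes $M_i$, and is a prime divisor on $\cX$.
\item The fibre $X$ is reduced, and $(\cX,X+\cD)$ is locally \'etale over a normal toric variety with its boundary.
\item There is an isomorphism $\omega_{\cX}(X+\cD)\cong\cO_{\cX}(1)$ taking $\theta_I\wedge dt/t$ to $p_I$ for each $I$.
\end{enumerate}
\end{prop}

\begin{proof}
Over $T^\times$ these statements follow from Section~\ref{embedding}. Consider a chart $\cX_{I,\sigma}$ which meets $X$.

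(1) If $\cD_i$ meets the chart, then $i\in I$ and $i$ is not a value of $\sigma$. So $\ell_i$ occurs in no denominator of the monomials (\ref{chart}), and its exponent defines a nonnegative grading of $A$. The equations $y_{ij}$, $j\notin I$, of $\cD_i$ generate the ideal of elements of positive degree. The quotient is isomorphic to the degree $0$ subring of $A$, so it is torsion free over $R$.

(2) Let $S$ be the monoid generated by the exponents of $t$ and the $y_{ij}$. Since $R$ is flat over $\bC[t]$, we have $A=R\otimes_{\bC[t]}\bC[S]$. So the chart is \'etale over $\Spec\bC[S]$, to which Lemma~\ref{monoid} applies. The preimage of the torus is the set where $t$ and all the $y_{ij}$ are nonzero. This is the complement of $X\cup\cD$.

(3) The character group of the torus has a basis consisting of $t$ and the $\ell_i/\ell_{i_1}$, $i\in I\setminus\{i_1\}$, as one sees from any one column of $(y_{ij})$. So $\theta_I\wedge dt/t$ is the invariant volume form. It therefore generates $\omega_{\cX}(X+\cD)$ wherever $p_I\ne0$. The resulting local isomorphisms with $\cO_{\cX}(1)$ glue, by (\ref{ratio}).
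\end{proof}

\begin{prop}\label{stable}
The limit $(X,D)$ of an arc is a stable pair, and adjunction gives an isomorphism $\omega_X(D)\cong\cO_X(1)$.
\end{prop}

\begin{proof}
The scheme $X$ is Cohen--Macaulay, being a Cartier divisor on $\cX$. Along the toric strata of codimension $1$ in $\cX$ it is smooth and disjoint from $\cD$. A stratum of codimension $2$ contained in $X$ corresponds to a cone with two primitive generators. As $X$ is reduced, $\tau$ takes the values $1,0$ or $1,1$ on them. In suitable coordinates the generators are then $(0,1),(1,0)$ or $(0,1),(r,1)$. In the first case $\cX$ is smooth and $X$, $\cD$ are smooth and transverse. In the second case $\cX$ is \'etale locally the product of $(xy=t^r)$ with a torus, and $\cD$ is absent.

Thus $X$ has normal crossings in codimension $1$, and $D$ is a reduced divisor with no component in the double locus. Away from a subset of codimension $2$ in $X$, the variety $\cX$ is Gorenstein and $\cD$ is Cartier. There adjunction and Proposition~\ref{total}(3) give $\omega_X(D)\cong\cO_X(1)$. Both sheaves are $S_2$, so the isomorphism extends to $X$. In particular $K_X+D$ is Cartier and ample.

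Locally, $X^\nu$ is \'etale over a disjoint union of toric prime divisors. By the two cases above, $\Delta^\nu+D^\nu$ is the pullback of their whole toric boundary. So $(X^\nu,\Delta^\nu+D^\nu)$ is log canonical. Finally $(\cX,\cD)$ is a smoothing, by Proposition~\ref{total}.
\end{proof}

\begin{lem}\label{restrict}
If $k\geq3$, then $(D_i,\sum_{j\ne i}D_i\cap D_j)$, with the line bundle $\cO(1)$, is the limit of an arc of type $(k-1,n-1)$. If $k=2$, then $D_i$ is the point $G_{e,i}$. In both cases the scheme $D_i$ is reduced.
\end{lem}

\begin{proof}
The map $L\mapsto L/\bC e_i$ identifies $G_{e,i}$ with the variety $G_e$ for $(k-1,n-1)$, which is a point if $k=2$. It respects $\cO(1)$ and the conditions $e_j\in L$, and in the charts it deletes row $i$. By (\ref{gamma}) it takes $\gamma_\ell|_{M_i}$ to the embedding of the arrangement $(\ell_j|_{M_i})_{j\ne i}$. Now take closures, using Proposition~\ref{total}(1).
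\end{proof}

\subsection{The limit cycle}\label{cycles}

Fix a nonzero vector $o\in V$. Let $\Omega\subset\PP$ be the open set of all $[\lambda]$ such that $\lambda\colon V\to\bC^n$ is injective and no $\lambda_i(o)$ is zero. Each point of $\Omega$ has a unique representative with $\lambda(o)=e$. Using it, define
$$\pi\colon\Omega\to G_e,\qquad[\lambda]\mapsto\lambda(V).$$
This identifies $\Omega$ with the bundle of isomorphisms $V\to L$ taking $o$ to $e$. So $\pi$ is smooth and surjective, and its fibres are the orbits of the stabiliser of $o$ in $\GL(k)$. We also write $\pi$ for its product with the identity map of a base.

Let $[\ell]\in U$ and $g\in\GL(k)$. Then $[\ell g]\in\Omega$ if and only if $go\notin\bigcup M_i$, and in that case $\pi[\ell g]=\gamma_\ell(go)$. Hence
\begin{equation}\label{orbit}
\big(\SL(k)\cdot[\ell]\big)\cap\Omega=\pi^{-1}\gamma_\ell\big(\bP^{k-1}\setminus\textstyle\bigcup M_i\big).
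\end{equation}

\begin{prop}\label{cycle}
Let $(X,D)$ be the limit of an arc, and let $c$ be the limit of the same arc in $C_{k,n}$. Then $Z_c$ is the closure of $\pi^{-1}X$ in $\PP$, with all multiplicities equal to $1$. In particular, $c$ and the subscheme $X\subset G_e$ determine each other.
\end{prop}

\begin{proof}
Let $\cZ\subset\PP\times T$ be the closure of the family of orbits over $T^\times$. It is flat over $T$, and $Z_c$ is the cycle of its fibre $\cZ_0$. Since $\pi$ is smooth, taking closures in (\ref{orbit}) gives $\cZ\cap(\Omega\times T)=\pi^{-1}\cX$ as schemes. So $\cZ_0\cap\Omega=\pi^{-1}X$, which is reduced. It remains to show that $\cZ_0\cap\Omega$ is dense in $\cZ_0$.

Let $[\lambda]\in\cZ_0$. In the classical topology, we can write $\lambda=\lim\lambda^{(r)}$, where $[\lambda^{(r)}]$ lies in the orbit over $t_r\in T^\times$ and $t_r\to0$. Passing to a subsequence, we may assume that the planes $\lambda^{(r)}(V)$ converge to some $L\in G(k,n)$. Then $\lambda\in\Hom(V,L)$, so no coordinate vanishes identically on $L$. A general $\mu\in\Hom(V,L)$ therefore has $[\mu]\in\Omega$. Such a $\mu$ is a limit of isomorphisms $V\to\lambda^{(r)}(V)$, and these have the form $\lambda^{(r)}g_r$ with $g_r\in\GL(k)$. Hence $[\mu]\in\cZ_0\cap\Omega$. Now let $\mu$ tend to $\lambda$.
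\end{proof}

\subsection{The family over the Chow quotient}\label{family}

The variety $C_{k,n}$ is not assumed to be normal, so we must compare $c$ and $X$ to first order as well. For this we use the equations supplied by the Chow form.

Let $Z\subset\bP^N$ be reduced of pure dimension $m<N$. Its Chow form $F(h_0,\ldots,h_m)$ is a polynomial in $m+1$ linear forms, which vanishes exactly when they have a common zero on $Z$. Fix a chart $\bA^N\subset\bP^N$, and identify linear forms with affine functions on it. For a linear map $u=(u_0,\ldots,u_m)\colon\bA^N\to\bA^{m+1}$, define a polynomial on $\bA^N$ by
$$f_{Z,u}(x)=F\big(u_0-u_0(x),\ldots,u_m-u_m(x)\big).$$

\begin{lem}\label{chow}
The $f_{Z,u}$ vanish on $Z\cap\bA^N$ and generate its ideal at every smooth point.
\end{lem}

\begin{proof}
The functions $u_a-u_a(x)$ vanish at $x$, which proves the first statement. Let $x$ be a smooth point of $Z\cap\bA^N$, and take $u$ general. The closure of $x+\ker u$ is a general linear space of codimension $m+1$ through $x$, so it meets $Z$ only in the reduced point $x$. Hence $u$ extends to a finite projection $Z\to\bP^{m+1}$, and the divisor $u_*Z$ is smooth at $u(x)$, with tangent space $u(T_xZ)$. In coordinates $z_a$ on $\bA^{m+1}$, this is the divisor of $F(u_0-z_0,\ldots,u_m-z_m)$. Indeed, for each component of $Z$ the two divisors in $\bP^{m+1}$ have the same support and degree. So $df_{Z,u}(x)$ has kernel $T_xZ+\ker u$, which is a general hyperplane containing $T_xZ$. These differentials therefore span the conormal space at $x$.
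\end{proof}

\begin{prop}\label{universal}
There is a closed subscheme $\cX^u\subset G_e\times C_{k,n}$ such that $\cX^u$ and the $\cD_i^u=\cX^u\cap(G_{e,i}\times C_{k,n})$ are flat over $C_{k,n}$. Every $c\in C_{k,n}$ is the limit of an arc, and the fibre over $c$ is the limit $(X,D)$ of any such arc.
\end{prop}

\begin{proof}
Map $U$ to $C_{k,n}\times\Hilb(G_e)$ by sending $[\ell]$ to its orbit closure and to $\gamma_\ell(\bP^{k-1})$. Let $\tilde C$ be the closure of the image, with reduced structure. Every point of $\tilde C$ is the limit of an arc: lift it to the closure of the graph in $\PP\times\tilde C$, and normalise a curve through the lift which meets the graph. By Proposition~\ref{cycle}, the proper surjection $\rho\colon\tilde C\to C_{k,n}$ is injective.

We show that $\rho$ is injective on tangent vectors at each point $(c,X)$. Let $\tilde\cX\subset G_e\times\tilde C$ be the flat family given by the Hilbert scheme. Then $\pi^{-1}\tilde\cX$ is flat with reduced fibres over a reduced base, so it is reduced. The Segre embedding puts $\Omega$ in the affine chart $\prod\lambda_i(o)\ne0$. Near $c$, we may take the coefficients of the Chow form of $Z_{c'}$ to be regular functions of $c'\in C_{k,n}$. The functions $f_{Z_{c'},u}(x)$ of $(x,c')$ then vanish on $\pi^{-1}\tilde\cX$, by Proposition~\ref{cycle}.

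A tangent vector killed by $\rho$ is a first order deformation $X_\epsilon\subset G_e\times\Spec\bC[\epsilon]/(\epsilon^2)$ of $X$ along which $c'$ is constant. It is given by a homomorphism $\xi\colon\cI_X\to\cO_X$. By the previous paragraph the functions $f_{Z_c,u}$, which do not involve $\epsilon$, vanish on $\pi^{-1}X_\epsilon$. This says that $\pi^*\xi$ kills them. By Lemma~\ref{chow}, $\pi^*\xi$ vanishes on the smooth locus of $\pi^{-1}X=Z_c\cap\Omega$. So $\xi$ vanishes on the smooth locus of $X$. As $X$ is reduced, $\xi=0$.

Thus $\rho$ is a closed embedding onto the reduced scheme $C_{k,n}$, that is, an isomorphism. Put $\cX^u=\tilde\cX$. By Proposition~\ref{total}(1), every fibre of $\cD^u_i$ has the Hilbert polynomial of $(\bP^{k-2},\cO(n-k))$. Since $C_{k,n}$ is reduced, $\cD^u_i$ is flat.
\end{proof}

\section{Logarithmic forms on a stable pair}\label{forms}

Let $(X,D)$ be the limit of an arc. Write $\theta_I$ also for the section of $\omega_X(D)$ obtained from $\theta_I\wedge dt/t$ by adjunction. These sections are the Pl\"ucker coordinates of $X\subset G_e$. We show that they depend only on the abstract pair $(X,D)$.

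For $J\subset\{1,\ldots,n\}$ with $|J|=k-1$, let $P_J\in G_e$ be the span of $e$ and the $e_i$, $i\in J$. It is the only point of $\bigcap_{i\in J}G_{e,i}$. It lies on every fibre of $\cX$ over $T^\times$, because $k-1$ hyperplanes have a common point, and hence it lies on $X$. Thus $P_J$ is the only point of $\bigcap_{i\in J}D_i$.

\begin{lem}\label{points}
At $P_J$ the scheme $X$ is smooth, and $D$ is the normal crossing divisor $\sum_{i\in J}D_i$. Let $z_i$ be local equations of these $D_i$. For a section $s=f\bigwedge_{i\in J}dz_i/z_i$ of $\omega_X(D)$, put $\res_Js=f(P_J)$. Then $\res_J$ is independent of the choice of the $z_i$, and the number $\res_J\theta_I$ depends only on $I$ and $J$.
\end{lem}

\begin{proof}
Suppose $I=J\cup\{i_0\}$. Then $P_J\in W_I$, and its matrix has row $i_0$ equal to $(1,\ldots,1)$ and all other rows zero. So $P_J$ lies in the chart $\cX_{I,\sigma}$ with $\sigma$ constant equal to $i_0$. By (\ref{chart}), $A$ is the polynomial ring over $R$ in the variables
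$$z_i=t^{c_i}\ell_i/\ell_{i_0}\quad(i\in J),\qquad c_i=\min_{j\notin I}\operatorname{ord}_0(a_{ij}/a_{i_0j}).$$
We have $\cD_i=(z_i=0)$ for $i\in J$, and the other $\cD_i$ miss the chart. This proves the first statement. Multiplying the $z_i$ by units does not change $f(P_J)$. On $X$ we have $\theta_I=\pm\bigwedge_{i\in J}dz_i/z_i$, with sign determined by the position of $i_0$ in $I$. Finally, if $J\not\subset I$, then $p_I(P_J)=0$, so $\res_J\theta_I=0$.
\end{proof}

\begin{lem}\label{vanishing}
A section $s$ of $\cO_X(1)\cong\omega_X(D)$ which vanishes at every $P_J$ is zero.
\end{lem}

\begin{proof}
We use induction on $k$. First, $s$ vanishes on each $D_i$. For $k=2$ this is the hypothesis. For $k\ge3$ it follows from Lemma~\ref{restrict} and the inductive hypothesis, since the special points of $D_i$ are the $P_J$ with $i\in J$. So $s$ has no pole along $D$, and is a section of $\omega_X$.

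The variety $\cX$ has rational singularities by Proposition~\ref{total}(2). It is projective over the affine curve $T$, and birational over $T$ to $\bP^{k-1}\times T$. A common resolution therefore gives
$$H^q(\cO_{\cX})=H^q(\cO_{\bP^{k-1}\times T})=0\qquad(q>0).$$
From the sequence $0\to\cO_{\cX}\stackrel{t}{\to}\cO_{\cX}\to\cO_X\to0$ we get $H^{k-1}(\cO_X)=0$. So $H^0(\omega_X)=0$ by Serre duality.
\end{proof}

\begin{prop}\label{canonical}
If the limits $(X,D)$ and $(X',D')$ of two arcs are isomorphic, then $X=X'$ as subschemes of $G_e$.
\end{prop}

\begin{proof}
An isomorphism $\phi\colon(X,D)\to(X',D')$ takes $\bigcap_{i\in J}D_i$ to $\bigcap_{i\in J}D_i'$ and preserves $\res_J$. By Lemma~\ref{points}, the section $\phi^*\theta'_I-\theta_I$ vanishes at every $P_J$. By Lemma~\ref{vanishing} it is zero. So $x$ and $\phi(x)$ have the same Pl\"ucker coordinates for all $x\in X$. Both schemes are reduced, so they are equal.
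\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We need inversion of adjunction in the following form.

\begin{thm}[Kawakita \cite{Kw}]\label{inversion}
Let $Y$ be a normal variety, $S$ a reduced divisor, and $B$ an effective divisor having no component in common with $S$, such that $K_Y+S+B$ is $\bQ$-Cartier. Let $B^\nu$ be the different on the normalisation $S^\nu$, so that $K_{S^\nu}+B^\nu$ is the pullback of $K_Y+S+B$. Then $(Y,S+B)$ is log canonical near $S$ if and only if $(S^\nu,B^\nu)$ is log canonical.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the family of Proposition~\ref{universal}. Its fibres are stable pairs by Proposition~\ref{stable}. A constant arc shows that the fibre over a point of $H_{k,n}$ is the corresponding arrangement. This proves (1). Isomorphic fibres are equal in $G_e$ by Proposition~\ref{canonical}, so they lie over the same point by Proposition~\ref{cycle}. This proves (2).

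For (3), let $(X',D')$ be a stable pair and $(\cX',\cD')/T$ a smoothing. We shrink $T$ as needed. The fibres are reduced and Cohen--Macaulay, so $\cX'$ is normal. At a codimension $1$ point of $X'$, either $X'$ and $\cX'$ are smooth, or $X'$ has a double normal crossing, $\cX'$ is Gorenstein and $\cD'$ is absent. So the different on the normalisation of $X'$ is the preimage of the double locus plus that of $D'$. By Theorem~\ref{inversion} and properness, we may assume that $(\cX',X'+\cD')$ is log canonical. We may also assume that $K_{\cX'}+X'+\cD'$ is ample over $T$.

The line bundle $\cO(\cD'_1)$ makes $\cX'$ a projective bundle over $T^\times$, which we may take to be trivial. The general fibre is an arrangement in general position. Otherwise $k$ of the $\cD'_i$ would contain a common subvariety of codimension $r<k$ dominating $T$, and blowing it up would give a discrepancy at most $r-1-k<-1$. So the family over $T^\times$ defines an arc. Let $(\cX,\cD)$ be the family attached to this arc in Section~\ref{arcs}. It agrees with $(\cX',\cD')$ over $T^\times$. By Proposition~\ref{total}, the pair $(\cX,X+\cD)$ is log canonical and $K_{\cX}+X+\cD$ is ample over $T$.

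Let $\cY$ be the normalisation of the closure of $\bP^{k-1}\times T^\times$ in $\cX\times_T\cX'$. Let $E$ be the sum of its reduced special fibre and the closures of the $n$ hyperplanes. Every divisor contracted by $f\colon\cY\to\cX$ lies in the special fibre, so it has coefficient $1$ in $E$. Also $f_*E=X+\cD$. Log canonicity therefore gives
$$K_{\cY}+E=f^*(K_{\cX}+X+\cD)+F,$$
with $F$ effective and $f$-exceptional. The same holds for $\cY\to\cX'$. Hence, for sufficiently divisible $d$,
$$\cX\cong\Proj\bigoplus_{m\ge0}H^0\big(\cY,md(K_{\cY}+E)\big)\cong\cX'$$
over $T$. This isomorphism is the identity over $T^\times$, so it takes $\cD_i$ to $\cD'_i$. Thus $(X',D')\cong(X,D)$, which is a fibre of our family by Proposition~\ref{universal}.
\end{proof}

\begin{rem}
The papers \cite{H} and \cite{HKT} contain more than Theorem~\ref{main}. They describe the strata of a stable pair by a subdivision of the hypersimplex, and \cite{HKT} constructs a larger moduli scheme which also contains non-smoothable pairs. We have not reproved those results.
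\end{rem}

\end{document}
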